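\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=0.9in]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\trans}{^{\mathsf{T}}}
\newcommand{\vol}{\mathsf{volume}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\parabold}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\bbe}{\mathbf{e}}
\newcommand{\bbp}{\mathbf{p}}
\newcommand{\bbq}{\mathbf{q}}
\newcommand{\bbr}{\mathbf{r}}
\newcommand{\bbx}{\mathbf{x}}
\newcommand{\bby}{\mathbf{y}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbH}{\mathbf{H}}
\newcommand{\bbI}{\mathbf{I}}
\newcommand{\bbK}{\mathbf{K}}
\newcommand{\bbL}{\mathbf{L}}
\newcommand{\bbN}{\mathbf{N}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\bbQ}{\mathbf{Q}}
\newcommand{\bbU}{\mathbf{U}}
\newcommand{\bbV}{\mathbf{V}}

\newtheorem{theorem}{Theorem}
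\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Skew-Symmetry Instead of Small Steps:\\
A Short Proof of Chaos for Online Learning in Zero-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
``\dots it is an error to believe that rigor in the proof is the enemy of simplicity.''
-- David Hilbert~\cite{Hilbert}, 1900.
\end{quote}

\begin{abstract}
Cheung and Piliouras proved that Multiplicative Weights Updates (MWU) with a small step-size
expands volume exponentially in the payoff space of any non-trivial zero-sum game, for as long as play
stays away from the boundary, and is therefore Lyapunov chaotic.
We derive their theorem from one determinant inequality for skew-symmetric matrices.
Used at a point, the inequality gives the rate of expansion.
Used along a segment, it shows that the update is injective.
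The proof takes about a page, has no error terms, and gives more:
\begin{itemize}[leftmargin=0.2in]
\item \textbf{Any step-size:} the upper bound on the step-size is removed,
and the guaranteed gain in volume per round is doubled.
\item \textbf{Other algorithms and games:} the same inequality covers
Follow-the-Regularized-Leader (FTRL) algorithms and graphical constant-sum games.
\end{itemize}
\end{abstract}

\parabold{Keywords.} Zero-Sum Games, Multiplicative Weights Updates, Volume Expansion,
Lyapunov Chaos, Skew-Symmetric Matrices.

\section{Introduction}

When two players repeat a zero-sum game using MWU, their average play approaches an approximate
equilibrium~\cite{FS1999}. Their play in a given round is much harder to forecast.
Cheung and Piliouras~\cite{CP2019} made this precise by following a whole set of starting points
in the space of cumulative payoffs.
Their main theorem~\cite[Theorem 4]{CP2019} concerns an $n\times m$ game $\bbA$ at distance
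$c(\bbA)>0$ from the trivial games, and a step-size
\begin{equation}\label{eq:old}
\ep ~\le~ \min\left\{\frac{1}{32n^2m^2}~,~\frac{\delta^2c(\bbA)^2}{8}\right\}.
\end{equation}
It says that, while all strategies have probability at least $\delta$,
each round multiplies the volume of the set by at least $1+\delta^2c(\bbA)^2\ep^2/8$.
The Lyapunov time is then $\calO(1/(\delta^2\ep^2))$.

Their proof treats $\ep$ as a small perturbation, and it has three separate parts.
A moment calculation and the Cauchy--Schwarz inequality control the $\ep^2$ coefficient of
the Jacobian determinant. A count of the terms in the Leibniz formula controls all the other coefficients.
A quantitative inverse function theorem shows that the update is injective.
The last two parts need $\ep$ to be small, and the estimates are reworked for FTRL and for graphical games.

We replace all three parts by Lemma~\ref{lm:det}.
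The result is Theorem~\ref{th:main}, which holds for \emph{every} $\ep>0$,
with the factor $1+\delta^2c(\bbA)^2\ep^2/4$.

\parabold{Methodology --- One Inequality, Used Twice.}
The Jacobian of an MWU round is $\bbI+\ep\bbK\bbL\bbL\trans$,
where $\bbK$ is skew-symmetric because the game is zero-sum,
and $\bbL\bbL\trans$ is the covariance matrix of the players' moves.
It has the same determinant as $\bbI+\ep\bbL\trans\bbK\bbL$,
and $\bbL\trans\bbK\bbL$ is again skew-symmetric.
So the determinant is a product of factors $1+\ep^2\lambda^2$, and higher powers of $\ep$ can only help.
The rate of expansion can be read off a single entry of $\bbL\trans\bbK\bbL$.
Moreover, an average of Jacobians has the same form and is therefore invertible, which gives injectivity.

The complete proof consists of Lemmas~\ref{lm:det}--\ref{lm:entry} and the few lines after Theorem~\ref{th:main}.
The rest of the paper shows that the other zero-sum results of~\cite{CP2019} follow in the same way,
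with a correction to the rate for FTRL. We do not treat the non-zero-sum examples of that paper.

\parabold{Related Work.}
Eshel and Akin~\cite{EA1983} showed that replicator dynamics, the continuous-time version of MWU,
preserves volume in suitable coordinates.
Bailey and Piliouras~\cite{BP2018} and Cheung~\cite{Cheung2018} showed that MWU itself moves away from
fully-mixed equilibria. The volume analysis of MWU is due to~\cite{CP2019}.
From that paper we take the definitions, the passage from volume to Lyapunov time,
and the counting argument of Section~\ref{sect:boundary}.
Our sum of squares $C(\bbr)$ is their second-order coefficient, which they identify as a variance.
The later works~\cite{CP2020,CT2021} extend the small-step analysis to other algorithms and games,
and~\cite{CPT2022} carries it over to differential entropy.

The way we write the update is also known. Bailey and Piliouras~\cite{BP2019} described continuous-time
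learning in zero-sum games as a Hamiltonian system.
Wibisono, Tao and Piliouras~\cite{WTP2022} wrote simultaneous mirror descent as the Euler step of
a skew-gradient flow, and used this to show that it increases energy.

Closest to our argument is the work of Feng, Piliouras and Wang~\cite[Proposition 4.2]{FPW2024}.
For two players and step-sizes below $\min\{1,1/\|\bbA\|_2^2\}$, they state linear growth of differential entropy
under MWU, in different coordinates and with an unspecified rate.
As we recall it, their proof uses the fact that a product of two positive semidefinite matrices has
non-negative eigenvalues. For two players this is the positivity behind Lemma~\ref{lm:det},
and we claim no priority for it.
That lemma is textbook linear algebra, and averaging a Jacobian along a segment is a standard device.
What we contribute is that one inequality supplies both injectivity and the explicit rate,
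with no step-size condition and for any number of players.

\section{Preliminary}

Bold lower-case letters are vectors, bold upper-case letters are matrices, and $\bbe_j$ is the $j$-th unit vector.
We write $\D f$ for the Jacobian of a map $f$, and $\|\cdot\|$ for the Euclidean norm.

\parabold{MWU in the Dual Space.}
Player 1 has payoff matrix $\bbA\in[-1,1]^{n\times m}$ and Player 2 has $-\bbA$, where $n,m\ge2$.
Put $d=n+m$. A point $\bbr=(\bbp,\bbq)$ of the \emph{dual space} $\rr^d$ determines mixed strategies
$G(\bbr)=(\bbx,\bby)$ through
\[
x_j=\frac{e^{p_j}}{\sum_\ell e^{p_\ell}},\qquad\qquad y_k=\frac{e^{q_k}}{\sum_\ell e^{q_\ell}}.
\]
One round of MWU with step-size $\ep$ sends $(\bbp,\bbq)$ to
$(\bbp+\ep\bbA\bby,~\bbq-\ep\bbA\trans\bbx)$. In other words, it is the map
\begin{equation}\label{eq:update}
\phi(\bbr)=\bbr+\ep\,\bbK\,G(\bbr),\qquad\text{where}\qquad
\bbK=\begin{bmatrix}0&\bbA\\-\bbA\trans&0\end{bmatrix}=-\bbK\trans.
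\end{equation}
The \emph{flow} of a set $S$ at time $t$ is $S(t)=\phi^t(S)$.
For $\delta>0$, let $R(\delta)$ be the closed set of those $\bbr$ for which all entries of $G(\bbr)$ are at least $\delta$.
We may assume $\delta\le1/2$, since otherwise $R(\delta)$ is empty.

\parabold{Distance from Triviality.} Define
\[
c(\bbA)~=~\min_{\mathbf a\in\rr^n,\ \mathbf b\in\rr^m}
\Big[\max_{j,k}\,(A_{jk}-a_j+b_k)-\min_{j,k}\,(A_{jk}-a_j+b_k)\Big]~\in~[0,2].
\]
The game is \emph{non-trivial} if $c(\bbA)>0$, that is, if $A_{jk}$ is not of the form $a_j-b_k$.

\parabold{Lyapunov Time.}
Consider the closed ball of radius $\rho$ around a starting point $\bbr_0$.
The \emph{Lyapunov time} is the first $t$ at which some $\bbr$ in this ball has
$\|\phi^t(\bbr)-\phi^t(\bbr_0)\|>2\rho$. As in~\cite{CP2019,CT2021}, it refers to the worst perturbation.

\parabold{Standard Facts.}
We use Sylvester's identity $\det(\bbI+\bbP\bbQ)=\det(\bbI+\bbQ\bbP)$.
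We also use the change of variables formula~\cite[Theorem 2.47]{Folland}:
if $\phi:\rr^d\to\rr^d$ is $C^1$ and injective, $\det\D\phi>0$ everywhere, and $S$ is measurable,
then $\phi(S)$ is measurable and $\vol(\phi(S))=\int_S\det\D\phi$.

\section{Volume Change of Skew-Symmetric Updates}\label{sect:skew}

In this section, $\bbK$ is any real skew-symmetric $d\times d$ matrix and $\ep$ is any positive number.

\begin{lemma}\label{lm:det}
Let $\bbL$ be a real $d\times d$ matrix, and let $\bbN=\bbL\trans\bbK\bbL$. Then
\[
\det(\bbI+\ep\bbK\bbL\bbL\trans)~\ge~1+\ep^2\sum_{a<b}N_{ab}^2.
\]
\end{lemma}

\begin{proof}
Since $\bbN$ is real and skew-symmetric, its non-zero eigenvalues come in pairs $\pm\mathrm{i}\lambda_s$
with $\lambda_s$ real, and
$\sum_s\lambda_s^2=-\frac12\mathsf{trace}(\bbN^2)=\sum_{a<b}N_{ab}^2$. By Sylvester's identity,
\begin{equation}\label{eq:product}
\det(\bbI+\ep\bbK\bbL\bbL\trans)~=~\det(\bbI+\ep\bbN)~=~\prod_s(1+\ep^2\lambda_s^2)
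~\ge~1+\ep^2\sum_s\lambda_s^2,
\end{equation}
as claimed.
\end{proof}

\begin{lemma}\label{lm:step}
Let $G:\rr^d\to\rr^d$ be a $C^1$ map whose Jacobian has the form $\D G(\bbr)=\bbL(\bbr)\bbL(\bbr)\trans$
at every $\bbr$. Put
\[
C(\bbr)~=~\sum_{a<b}\big[\bbL(\bbr)\trans\,\bbK\,\bbL(\bbr)\big]_{ab}^2.
\]
Then $\phi(\bbr)=\bbr+\ep\bbK G(\bbr)$ is injective.
If $S$ is measurable and $C\ge\beta$ on $S$, then $\phi(S)$ is measurable and
$\vol(\phi(S))\ge(1+\beta\ep^2)\cdot\vol(S)$.
\end{lemma}

\begin{proof}
For any two points $\bbr,\bbr'$,
\[
\phi(\bbr')-\phi(\bbr)=(\bbI+\ep\bbK\bbH)(\bbr'-\bbr),\qquad\text{where}\qquad
\bbH=\int_0^1\D G\big(\bbr+s(\bbr'-\bbr)\big)\,\mathsf{d}s.
\]
As an average of symmetric positive semidefinite matrices, $\bbH$ has a symmetric square root.
Lemma~\ref{lm:det}, applied to this square root, shows that $\bbI+\ep\bbK\bbH$ is invertible.
So $\phi$ is injective.
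Applied to $\bbL(\bbr)$, the same lemma gives $\det\D\phi(\bbr)\ge1+\ep^2C(\bbr)>0$. Now change variables.
\end{proof}

\section{Exponential Volume Growth in Two-Person Zero-sum Games}\label{sect:main}

We return to MWU, with $G$ and $\bbK$ as in~\eqref{eq:update}.

\begin{lemma}\label{lm:entry}
The map $G$ has the form required in Lemma~\ref{lm:step}, with $C\ge\delta^2c(\bbA)^2/4$ on $R(\delta)$.
\end{lemma}

\begin{proof}
The Jacobian of $\bbp\mapsto\bbx$ is the covariance matrix
\[
\diag(\bbx)-\bbx\bbx\trans~=~\sum_jx_j(\bbe_j-\bbx)(\bbe_j-\bbx)\trans~=~\bbU\bbU\trans,
\]
where $\bbU$ has columns $\sqrt{x_j}\,(\bbe_j-\bbx)$.
Define $\bbV$ from $\bby$ in the same way. Then $\D G=\bbL\bbL\trans$ with $\bbL=\diag(\bbU,\bbV)$.
The upper right block of $\bbL\trans\bbK\bbL$ is $\bbU\trans\bbA\bbV$, with entries
\begin{equation}\label{eq:entry}
[\bbU\trans\bbA\bbV]_{jk}~=~\sqrt{x_jy_k}\;
\Big(A_{jk}-[\bbA\bby]_j-[\bbA\trans\bbx]_k+\bbx\trans\bbA\bby\Big).
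\end{equation}
The bracket has the form $A_{jk}-a_j+b_k$, so its largest and smallest values differ by at least $c(\bbA)$.
One of the two therefore has absolute value at least $c(\bbA)/2$.
On $R(\delta)$ we have $x_jy_k\ge\delta^2$, so this one entry contributes at least $\delta^2c(\bbA)^2/4$ to $C$.
\end{proof}

\begin{theorem}\label{th:main}
Let both players of a non-trivial zero-sum game $\bbA$ use MWU with any step-size $\ep>0$.
Fix $\delta>0$, and put $\beta=\delta^2c(\bbA)^2/4$.
Let $S$ be a measurable set with $S(t)\subset R(\delta)$ for $0\le t<T$. Then for $0\le t\le T$:
\begin{enumerate}[label=(\alph*)]
\item $\vol(S(t))\ge(1+\beta\ep^2)^t\cdot\vol(S)$;
\item if $S$ is a closed ball with centre $\bbr_0$ and radius $\rho>0$, then some $\bbr\in S$ satisfies
\[
\|\phi^t(\bbr)-\phi^t(\bbr_0)\|~\ge~(1+\beta\ep^2)^{t/d}\cdot\rho.
\]
\end{enumerate}
Consequently, for $\ep\le1$, the Lyapunov time is at most $1+d/(\beta\ep^2)$,
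unless the flow of the ball leaves $R(\delta)$ sooner.
This bound is $\calO(1/(\delta^2\ep^2))$, with a constant depending only on $\bbA$.
\end{theorem}

\begin{proof}
Part (a) follows from Lemmas~\ref{lm:step} and~\ref{lm:entry} by induction on $t$.
For (b), let $\rho_t$ be the largest distance from $\phi^t(\bbr_0)$ to a point of the compact set $S(t)$.
Then $S(t)$ lies in a ball of radius $\rho_t$, so (a) gives $(\rho_t/\rho)^d\ge(1+\beta\ep^2)^t$.
Finally, if $\ep\le1$ then $u=\beta\ep^2\le1$, and $(1+u)^{1/u}\ge2$ by Bernoulli's inequality.
Thus $\rho_t>2\rho$ whenever $d/u<t\le T$.
\end{proof}

Every step-size in~\eqref{eq:old} is below $1$, and $\beta$ is twice the constant of~\cite{CP2019}.
So Theorem~\ref{th:main} contains their Theorem 4 in full.

\subsection{Leaving the Interior}\label{sect:boundary}

Lemma~\ref{lm:step} concerns a single round, so the step-size may change between rounds.
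The comparison of upper and lower volume bounds in~\cite[Section 4.2]{CP2019} then applies directly.

\begin{corollary}\label{co:escape}
With $\bbA$, $\delta$ and $\beta$ as in Theorem~\ref{th:main},
let the players use a bounded sequence of positive step-sizes $\ep_1,\ep_2,\dots$ such that
\[
\limsup_{t\to\infty}~\frac{1}{\ln t}\sum_{\tau=1}^t\ln(1+\beta\ep_\tau^2)~>~d.
\]
Then the trajectory of almost every starting point in $R(\delta)$ leaves $R(\delta)$.
\end{corollary}

\begin{proof}
The starting points whose trajectories never leave form a closed set.
Suppose it has a subset $S$ of positive volume inside a cube of side $\gamma$.
Round $\tau$ moves each coordinate by at most $\ep_\tau$. Hence for all $t$,
\[
\vol(S)\cdot\prod_{\tau=1}^t(1+\beta\ep_\tau^2)~\le~\vol(S(t))~\le~
\Big(\gamma+2\sum_{\tau=1}^t\ep_\tau\Big)^d~=~\calO(t^d).
\]
Taking logarithms contradicts the hypothesis.
\end{proof}

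The hypothesis holds for every constant step-size.
Since $\ln(1+u)\ge u/2$ on $[0,1]$, it also holds if all $\ep_\tau\le1$ and
$\limsup_t\,(\sum_{\tau\le t}\ep_\tau^2)/\ln t>8d/(\delta^2c(\bbA)^2)$.
This covers the step-sizes in Corollaries 5 and 6 of~\cite{CP2019}.

\section{Extension to Follow-the-Regularized-Leader}\label{sect:ftrl}

Under FTRL the update is still~\eqref{eq:update}, but now $\bbx$ maximizes
$\langle\bbp,\bbx\rangle-h(\bbx)$ over the simplex.
We allow the regularizers of~\cite[Section 5]{CP2019}.
Thus $h(\bbx)=\sum_jh_j(x_j)$ is convex, each $h_j$ is $C^2$ with $h_j''>0$ on $(0,1)$,
and the maximizer is always fully mixed. Player 2 may use a different regularizer of this kind.

The maximizer is characterized by $\sum_jx_j=1$ and $p_j-h_j'(x_j)=v$ for all $j$, where $v$ is a multiplier.
Put $w_j=1/h_j''(x_j)$, $W=\sum_jw_j$ and $\hat\bbx=\mathbf w/W$;
the vector $\hat\bbx$ is called the shadow distribution in~\cite{CP2019}.
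The linearized equations have the unique solution
$\mathsf{d}v=\langle\hat\bbx,\mathsf{d}\bbp\rangle$ and $\mathsf{d}x_j=w_j(\mathsf{d}p_j-\mathsf{d}v)$.
By the implicit function theorem, $\bbp\mapsto\bbx$ is $C^1$, with Jacobian
\[
\diag(\mathbf w)-W\hat\bbx\hat\bbx\trans~=~\sum_jw_j(\bbe_j-\hat\bbx)(\bbe_j-\hat\bbx)\trans.
\]
Define $w_k'$, $W'$ and $\hat\bby$ likewise for Player 2, and let
\[
\mu(\delta)~=~\inf_{\bbr\in R(\delta)}~\min_{j,k}~w_jw_k'.
\]
This number is positive, because the second derivatives of the regularizers are bounded on $[\delta,1-\delta]$.

\begin{theorem}\label{th:ftrl}
For FTRL in a non-trivial two-person zero-sum game, parts (a) and (b) of Theorem~\ref{th:main}
and Corollary~\ref{co:escape} hold with $\beta=\mu(\delta)\,c(\bbA)^2/4$.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lm:entry}, give $\bbU$ the columns $\sqrt{w_j}\,(\bbe_j-\hat\bbx)$
and $\bbV$ the columns $\sqrt{w_k'}\,(\bbe_k-\hat\bby)$.
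Then~\eqref{eq:entry} holds with $w_jw_k'$ under the square root and $\hat\bbx,\hat\bby$ inside the bracket.
So $C\ge\beta$ on $R(\delta)$, and the remaining proofs are unchanged.
\end{proof}

The rate in~\cite[Theorem 8]{CP2019} is $\Delta(\delta)^2c(\bbA)^2/8$,
where $\Delta(\delta)$ is the least shadow probability on $R(\delta)$.
Since $w_jw_k'\ge WW'\Delta(\delta)^2$, we recover that rate whenever $WW'\ge1/2$ on $R(\delta)$.
Some dependence on $WW'$ is necessary, and it is missing from the statement there.
Indeed, multiply the entropy regularizer of MWU by a large constant $\lambda$.
This leaves $\Delta(\delta)$ unchanged and does not shrink the range of step-sizes allowed there,
yet $\D\phi\to\bbI$ uniformly as $\lambda\to\infty$.

\section{Extension to Graphical Constant-sum Games}\label{sect:graph}

Now the players are the vertices of a graph with edge set $E$, and $d$ is their total number of strategies.
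Each edge $\{i,i'\}$ carries a constant-sum game, in which Player $i$ has payoff matrix $\bbA^{ii'}$.
A player uses one mixed strategy on all her edges and receives the sum of the payoffs.
The map $G$ lists the MWU strategies of all players, and $R(\delta)$ is defined as before.

\begin{theorem}\label{th:graph}
Suppose that all players use MWU and that some edge carries a non-trivial game.
Then parts (a) and (b) of Theorem~\ref{th:main} and Corollary~\ref{co:escape} hold with
\[
\beta~=~\inf_{\bbr\in R(\delta)}C(\bbr)~\ge~\frac{\delta^2}{4}\sum_{\{i,i'\}\in E}c(\bbA^{ii'})^2~>~0,
\]
where $C(\bbr)$ is the coefficient of $\ep^2$ in $\det\D\phi(\bbr)$.
\end{theorem}

\begin{proof}
Adding a constant to a player's payoffs only composes $\phi$ with a translation that leaves $G$ unchanged.
So we may assume $\bbA^{i'i}=-(\bbA^{ii'})\trans$.
The update is then $\bbr+\ep\bbK G(\bbr)$, where $\bbK$ is the skew-symmetric matrix with blocks
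$\bbA^{ii'}$ on the edges and zero blocks elsewhere.
Let $\bbL$ be block diagonal, with one block $\bbU_i$ per player, as in Lemma~\ref{lm:entry}.
By~\eqref{eq:product}, the function $C$ of Lemma~\ref{lm:step} is the coefficient of $\ep^2$ in $\det\D\phi$.
Each edge contributes a block $\bbU_i\trans\bbA^{ii'}\bbU_{i'}$ above the diagonal of $\bbL\trans\bbK\bbL$.
By~\eqref{eq:entry}, on $R(\delta)$ this block has an entry of absolute value at least $\delta\,c(\bbA^{ii'})/2$.
This gives the lower bound on $\beta$.
The remaining proofs are unchanged, except that round $\tau$ now moves each coordinate by $\calO(\ep_\tau)$.
\end{proof}

Theorem 10 of~\cite{CP2019} gives the factor $1+\beta\ep^2/2$ for sufficiently small $\ep$.
Theorem~\ref{th:graph} gives $1+\beta\ep^2$ for all $\ep$.

\end{document}
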